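\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[textwidth=160mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Boundary regularity for elliptic convolution operators]
{Sharp boundary regularity for strongly elliptic convolution operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the boundary behavior of solutions of the Dirichlet problem for strongly elliptic convolution operators on bounded $C^{1,\alpha}$ open sets. The symbol need not be homogeneous, even asymptotically. Its order may be positive, zero, negative or oscillating, and the kernel may be singular, sign-changing or complex. At each boundary point a solution is a multiple of an explicit Wiener--Hopf profile, up to a remainder of sharp order. If the symbol $p$ is real or even, the boundary rate is $|p(1/\delta)|^{-1/2}$. The theorem contains the optimal quotient estimate recently obtained for the fractional-logarithmic Laplacian. For symmetric L\'evy operators of order $2s\notin\{1,1+\alpha\}$ and bounded data it gives the remainder $\delta^{s+\beta}$, where $\beta=\min\{\alpha,2s\alpha/(1+\alpha)\}$, and we show that the exponent $2s\alpha/(1+\alpha)$ is optimal. The boundary traces satisfy an integration by parts formula whose constant is the same for all operators.
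\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded open set of class $C^{1,\alpha}$, $0<\alpha\le1$. Let $\delta$ be the distance to $\partial\Omega$ and $\nu(z)$ the inward unit normal. This paper concerns the problem
\begin{equation}\label{eq:D}
 Pu=f\quad\text{in }\Omega,\qquad \supp u\subset\overline\Omega,
\end{equation}
where $P$ is a strongly elliptic convolution operator.

Our starting point is the work of Chen, Chen and Hauer \cite{CCH} on the symbol $|\xi|^{2s}\ln|\xi|^2$, $0<s<1$. They construct a factor $\Phi_s(t)\sim t^s/\sqrt{\ln(1/t)}$ and find the optimal modulus of continuity of $u/\Phi_s(\delta)$. They also observe that the rate $\varphi(\delta^{-2})^{-1/2}$, known for Bernstein functions $\varphi(-\Delta)$, is correct for their operator, although that theory does not apply to it. Their proof uses three special features: an exact Mellin formula, the positivity of the kernel near the origin, and convergence to $(-\Delta)^s$ under rescaling. We show that the rate and the sharp remainder require none of these. They follow from ellipticity and a weak decay condition on the kernel.

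\subsection{Main results}

A \emph{weight} is a measurable function $w:(0,\infty]\to(0,\infty)$, constant on $[1,\infty]$, such that $w(r)/w(R)\le C\max\{r/R,R/r\}^K$ for some $C,K$. Put $r_j=2^{-j}$. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Set $\chi_{\le j}=\chi(r_j\,\cdot)$, $\chi_0=\chi$, and $\chi_j=\chi_{\le j}-\chi_{\le j-1}$ for $j\ge1$. The H\"older--Zygmund space $C^w$ has the norm
\[
 \|F\|_{C^w}=\sup_{j\ge0}\|\chi_j(D)F\|_\infty/w(r_j).
\]
Thus $C^w=C^s(\R^n)$ for $w=r^s$ with $s>0$ noninteger, and $L^\infty\subset C^w$ if $\inf w>0$.

For a finite complex measure $k$ with $\widehat k(\xi)=\int e^{-iy\cdot\xi}k(dy)$, and for $\sigma\ge0$, define
\[
 \|\widehat k\|_\sigma=\sup_{T\ge0}\,(1+T)^\sigma|k|(\{|y|\ge T\}),
 \qquad \|a\|_{\sigma,j}=\|a(2^j\cdot)\|_\sigma .
\]
We write $a\in S_\sigma(w)$ if $\|\chi_ja\|_{\sigma,j}\le Cw(r_j)$ for all $j\ge0$. We consider operators $Pu=p(D)u+K_0*u$ with $K_0\in C^\infty(\R^n)$. The term $K_0$ allows the symbol of $P$ to be arbitrary at low frequencies. We assume that there are a weight $m$ and numbers $\sigma>0$, $\vartheta\ge0$ such that
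\begin{enumerate}
\item[(H1)] $p\in S_\sigma(m)$;
\item[(H2)] $\re p(\xi)\ge C^{-1}m(1/|\xi|)$ for all $\xi$;
\item[(H3)] $|\arg p(\xi)-\arg p(-\xi)|\le\pi\vartheta$ for large $|\xi|$, and $\vartheta<\sigma_*:=\min\{\sigma,1\}$.
\end{enumerate}
Condition (H3) holds with $\vartheta=0$ if $p$ is real or even, and it follows from (H1)--(H2) if $\sigma\ge1$. After decreasing $\sigma$ slightly, we assume that $\sigma\notin\{1,1+\alpha\}$. There are two main families of examples.

\smallskip\noindent\textbf{Smooth symbols.} Condition (H1) holds for every $\sigma$ if
\begin{equation}\label{eq:smooth}
 |\partial^\gamma p(\xi)|\le C_\gamma\, m(1/|\xi|)(1+|\xi|)^{-|\gamma|}\quad\text{for all }\gamma .
\end{equation}
This covers $|\xi|^{2s}(\ln|\xi|)^t$ for all real $s,t$, and also symbols such as $|\xi|^{5\sin\ln\ln|\xi|}$, which have no order.

\smallskip\noindent\textbf{L\'evy operators.} Suppose that the real part and the modulus of a L\'evy symbol are comparable to $m(1/|\xi|)$ for large $|\xi|$, and that $m(R)\le C(r/R)^\sigma m(r)$ for $r\le R\le1$. The kernel beyond distance $\operatorname{diam}\Omega$ plays no role in \eqref{eq:D}, and after it is discarded (H1) holds. Indeed, by the usual bounds for the L\'evy triplet in terms of the symbol, the local part and the jumps shorter than $r_j$ contribute to $\chi_jp$ a Schwartz kernel of scale $r_j$ and size $m(r_j)$. The jumps longer than $R$ have mass at most $Cm(R)$. The L\'evy measure may be purely atomic. For symbols comparable to $|\xi|^{2s}$ we have $\sigma=2s$.

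\smallskip
For a unit vector $\nu$ and $\re\lambda>0$, put
\begin{equation}\label{eq:kappa}
 \kappa_\nu(\lambda)=\exp\left(\frac1{2\pi}\int_\R\Big(\frac1{\lambda-i\tau}-\frac{i\tau}{1+\tau^2}\Big)\log p(\tau\nu)\,d\tau\right).
\end{equation}
The \emph{boundary factor} $V_\nu$ is the tempered distribution supported in $[0,\infty)$ with Laplace transform $1/(\lambda\kappa_\nu(\lambda))$. Its size at scale $r\le1$ is the weight $v_\nu(r)=1/|\kappa_\nu(1/r)|$. If $\vartheta=0$, then $v_\nu\asymp m^{-1/2}$. For $z\in\partial\Omega$ we write $V_z(x)=V_{\nu(z)}((x-z)\cdot\nu(z))$ and $v_z=v_{\nu(z)}$.

Set
\[
 \beta=\min\Big\{\alpha,\frac{\sigma\alpha}{1+\alpha}\Big\}.
\]
We fix a nondecreasing weight $\omega$ such that, for $0<r\le R\le1$,
\begin{equation}\label{eq:omega}
 r^\beta\le C\omega(r),\qquad
 C^{-1}\Big(\frac rR\Big)^{a_+}\le\frac{\omega(r)}{\omega(R)}\le C\Big(\frac rR\Big)^{a_-},
 \qquad 0<a_-\le a_+<\sigma_*-\vartheta .
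\end{equation}
The data are measured with the weight $\mu=\omega m\inf_\nu v_\nu$, which is comparable to $\omega\sqrt m$ when $\vartheta=0$. The energy space $H_0^m(\Omega)$ consists of the distributions supported in $\overline\Omega$ with $\int m(1/|\xi|)|\widehat u|^2\,d\xi<\infty$. We take $f$ supported in a fixed ball containing $\overline\Omega$, fix any $k_0\in\R$ for which the following norm is finite, and write
\[
 \cA=\|f\|_{C^\mu}+\|u\|_{H^{-k_0}(\R^n)},\qquad \psi^r(y)=r^{-n}\psi(y/r).
\]

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)} and \eqref{eq:omega}. Let $u\in H_0^m(\Omega)$ solve \eqref{eq:D} in the sense of distributions, with $f\in C^\mu$. Then the following hold, with constants independent of $u$ and $f$.
\begin{enumerate}
\item[(i)] \textbf{Boundary expansion.} There is a unique function $c:\partial\Omega\to\mathbb C$ such that
\[
 |\psi^r*(u-c(z)V_z)(z)|\le C_\psi\,\cA\,v_z(r)\,\omega(r)
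\]
for all $z\in\partial\Omega$, $0<r\le1$ and $\psi\in\cS(\R^n)$. The constant $C_\psi$ is bounded on bounded subsets of $\cS(\R^n)$.
\item[(ii)] \textbf{Boundary trace.} We have $|c|\le C\cA$ and
\[
 |c(z)-c(z')|\le C\cA\,\omega(r)\ln(e/r),\qquad r=|z-z'|\le1 .
\]
The logarithm can be omitted if $p$ is even.
\item[(iii)] \textbf{Global regularity.} If $\vartheta=0$, then $\|u\|_{C^{1/\sqrt m}}\le C\cA$.
\item[(iv)] \textbf{Pointwise expansion.} Suppose that $m(R)\le C(r/R)^{2s}m(r)$ for $r\le R\le1$, with $2s>3\vartheta$. Then $u$ is continuous. If $x\in\Omega$, $\delta(x)\le1$ and $z$ is a nearest boundary point, then
\[
 |u(x)-c(z)V_{\nu(z)}(\delta(x))|\le C\cA\,v_z(\delta(x))\,\omega(\delta(x)).
\]
\end{enumerate}
\end{theorem}

Part (i) uses test functions because $u$ need not be a function when the order is negative. For a symmetric L\'evy operator with symbol comparable to $|\xi|^{2s}$, $2s\notin\{1,1+\alpha\}$, $0<s<1$, and $f\in L^\infty(\Omega)$, the theorem gives $u\in C^s(\R^n)$, $c\in C^\beta(\partial\Omega)$ and
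\begin{equation}\label{eq:levy}
 u(x)=c(z)V_{\nu(z)}(\delta(x))+O(\delta(x)^{s+\beta}),\qquad \beta=\min\Big\{\alpha,\frac{2s\alpha}{1+\alpha}\Big\}.
\end{equation}

For radial symbols the expansion becomes a statement about a quotient.

\begin{corollary}\label{cor:quotient}
In Theorem~\ref{thm:main}, let $p$ be real and radial and satisfy \eqref{eq:smooth}, so that we may take $\vartheta=0$, $\sigma_*=1$ and $\beta=\alpha$. Suppose that $m$ is nonincreasing and that $p$ varies regularly at infinity with index $2s\ge0$. Then $V=V_\nu$ is $C^1$ on $(0,1)$ and
\[
 V(t)\sim\frac1{\Gamma(1+s)\sqrt{p(1/t)}}\quad\text{as }t\downarrow0 .
\]
For some $\varepsilon_0>0$, the quotient $q=u/V(\delta)$ extends continuously to $\overline\Omega\cap\{\delta\le\varepsilon_0\}$ with boundary values $c$. On this set, $|q|\le C\cA$ and $|q(x)-q(y)|\le C\cA\,\omega(|x-y|)$.
\end{corollary}

For the fractional-logarithmic Laplacian and bounded $f$ we may take $\omega(r)=r^s/\sqrt{\ln(e/r)}+r^\alpha$, with $\alpha=1$ if $n=1$. This gives \cite[Theorem~1.1]{CCH}, including the critical case $\alpha=s$. To pass from $V$ to $\Phi_s$, apply the corollary on an interval to a cutoff of $\Phi_s$, whose image is smooth by \cite[Proposition~3.2]{CCH}. It shows that $\Phi_s/V$ is $C^{1-\varepsilon}$ up to $t=0$. The same modulus is now valid for $s\ge1$ and $\alpha<1$. For the logarithmic Laplacian and H\"older continuous $f$, the quotient is H\"older continuous.

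The normalization \eqref{eq:kappa} makes $c$ the analogue of the normal derivative. Below, $P^t$ is the transpose of $P$ and $\langle\cdot,\cdot\rangle$ is the bilinear pairing.

\begin{corollary}\label{cor:ibp}
Assume \textup{(H1)--(H3)}. Let $u,w\in H_0^m(\Omega)$ satisfy $Pu=f$ and $P^tw=g$ in $\Omega$, where $f,g\in C_c^\infty(\R^n)$. Let $c_u,c_w$ be their traces with respect to $p(\xi)$ and $p(-\xi)$. Then
\[
 \langle u,\nabla g\rangle+\langle w,\nabla f\rangle=-\int_{\partial\Omega}c_u\,c_w\,\nu\,dS .
\]
In particular, if $P=p(D)$, the solution of $Pu=1$ has a trace that is not identically zero.
\end{corollary}

So the rate $v_z$ is attained for every $p$ and every $\Omega$. For smooth symbols, the restriction $r^\alpha\le C\omega(r)$ cannot be relaxed, by \cite[Theorem~1.5]{CCH}. Our last result shows that the smaller exponent obtained for rough kernels is also optimal.

\begin{theorem}\label{thm:sharp}
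Let $n\ge2$, $0<s<1$, $2s<1+\alpha$ and $\beta=2s\alpha/(1+\alpha)$. There are a symmetric L\'evy operator $L$ with symbol comparable to $|\xi|^{2s}$ and a bounded $C^{1,\alpha}$ domain $\Omega$ with $0\in\partial\Omega$ for which the following holds. The solution of \eqref{eq:D} with $P=1+L$ and $f=1$ satisfies
\[
 \limsup_{r\downarrow0}\,r^{-s-\beta}\,|\psi^r*(u-c(0)V_0)(0)|>0\quad\text{for some }\psi\in\cS(\R^n).
\]
\end{theorem}

\subsection{Outline of the proofs}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
We make the symbol constant at high frequencies. The solution is then $\one_\Omega$ times a smooth function, and the task is to find estimates independent of the truncation. At a boundary point we factor $p=p_+p_-$ by cutting the kernel of $\log p$ along the tangent plane. With $U=p_+(D)u$ and $g=p_-(D)^{-1}f$,
\begin{equation}\label{eq:key}
 U=\one_\Omega\, g+\one_{\Omega^c}\,p_+(D)u+\one_\Omega\,p_-(D)^{-1}\big(p(D)u-f\big).
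\end{equation}
In a half-space the last two terms vanish. In a $C^1$ domain they involve, at small scales, only the far tails of the kernels, so they can be absorbed. To reach the sharp exponent we apply \eqref{eq:key} to $u-c\Psi$. Here $\Psi$ is a curved version of $V_z$, obtained by convolving the indicator of the domain with a kernel supported in a cone.

\smallskip\noindent\textbf{Proof of Theorem~\ref{thm:sharp}.}
The L\'evy measure has an atom of mass $d^{-2s}$ at tangential distance $d$, where the boundary is raised by $d^{1+\alpha}$. The atom carries this displacement back to the origin.

\subsection{Related results on boundary regularity}

The quotient $u/\delta^s$ was studied by Ros-Oton and Serra for the fractional Laplacian and for stable operators \cite{RS14,RS16,RS17}; nonsymmetric stable operators are treated in \cite{DRSV}. For homogeneous principal symbols, the factorization method goes back to Vishik and Eskin \cite{Eskin}. It was developed by Grubb \cite{Grubb} and, on nonsmooth domains, by Abels and Grubb \cite{AG}.

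The nonhomogeneous theory has mostly relied on the maximum principle. Isotropic L\'evy operators were treated in \cite{BGR,KKLL} by means of the renewal function, and for symmetric L\'evy symbols \eqref{eq:kappa} is Fristedt's formula for the ladder exponent, as recalled in \cite{BGR}. Ros-Oton and Weidner \cite{RW} obtained $C^s$ regularity and expansions for kernels comparable to $|y|^{-n-2s}$. The closest work is that of Grube and Ros-Oton \cite{GR}. They prove $C^s$ regularity, a Hopf lemma and a boundary Harnack principle for all symmetric L\'evy operators of order $2s$ in Dini-type domains, using a one-dimensional Wiener--Hopf factorization. For the logarithmic Laplacian see \cite{HLS,Log}, and for Pohozaev identities for the operator of \cite{CCH} see \cite{Poh}. We do not cover Dini domains or logarithmic moduli $\omega$, and so our results do not include merely bounded data for the logarithmic Laplacian.

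Several tools are borrowed. Splitting the kernel of $\log p$ is Krein's method \cite{Krein}. Lemma~\ref{lem:log} uses Brandenburg's argument \cite{Br}. One-sided reproducing formulas are due to Rychkov \cite{Ry}, and our weighted norms are of two-microlocal type \cite{Ja}.

Section~\ref{sec:symbols} contains the multiplier estimates and Section~\ref{sec:factor} the factorization. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:exp}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Symbol classes and local estimates}\label{sec:symbols}

We write $\lesssim$ for an inequality up to a constant, and $\widetilde\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1}$, with $\chi_{-1}=0$.

\subsection{The logarithm of the symbol}

The definition gives
\begin{equation}\label{eq:alg}
 \|ab\|_\sigma\lesssim\|a\|_0\|b\|_\sigma+\|a\|_\sigma\|b\|_0,\qquad
 \|a\|_{\sigma,i}\le2^{\sigma|i-j|}\|a\|_{\sigma,j}.
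\end{equation}
Hence $S_\sigma(w)S_\sigma(w')\subset S_\sigma(ww')$ and $\|e^a\|_\sigma\le Ce^{C\|a\|_\sigma}$. Since $\sigma\ne1$,
\begin{equation}\label{eq:holder}
 \int\min\{1,t|y|\}\,|k|(dy)\lesssim t^{\sigma_*}\|\widehat k\|_\sigma,\qquad 0<t\le2 .
\end{equation}
In particular $\widehat k$ is H\"older continuous with exponent $\sigma_*$.

\begin{lemma}\label{lem:log}
We have $\|\chi_j(\log p-\log m(r_j))\|_{\sigma,j}\lesssim1$ and $1/p\in S_\sigma(1/m)$.
\end{lemma}

\begin{proof}
Let $a$ be the function $1+\widetilde\chi_j(p/m(r_j)-1)$ evaluated at $2^j\xi$. It is constant outside $B_4$, and $\|a\|_\sigma\le M$, $\re a\ge1/M$, with $M\ge2$ independent of $j$. Both claims follow from a bound for $\|\log a\|_\sigma$.

If $b$ is constant outside $B_4$, Plancherel's theorem gives $\|b\|_0\lesssim(1+T)^{n/2}\sup|b|+(1+T)^{-\sigma}\|b\|_\sigma$ for all $T\ge0$. Hence $\|b\|_0\lesssim(\sup|b|)^\gamma\|b\|_\sigma^{1-\gamma}$ with $\gamma=\sigma/(\sigma+n/2)$. Take $b=1-a/M^3$, so that $|b|\le t:=(1-M^{-4})^{1/2}$. By \eqref{eq:alg}, the numbers $y_i=t^{-2^i}\|b^{2^i}\|_\sigma$ satisfy $y_{i+1}\le Cy_i^{2-\gamma}$, whence $\log y_i\le C(2-\gamma)^i$. Writing $l$ in base two, we get $\|b^l\|_\sigma\le t^l\exp(Cl^{\log_2(2-\gamma)})$. So the series $\log a=3\log M-\sum_{l\ge1}b^l/l$ has bounded norm.
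\end{proof}

\subsection{One-sided local means}

Only finitely many exponents $K$ and $\sigma$ occur in the paper, and we fix an integer $N$ much larger than all of them. Choose $\phi\in C_c^\infty(B_1(2e_n))$ with integral one and with vanishing moments of orders $1,\dots,N$. Put $\phi_j=\phi^{r_j}$ for $j\ge0$, $\phi_{-1}=0$, and
\begin{gather*}
 \eta_j=\phi_j-\phi_{j-1},\qquad
 \zeta_j=3(\phi_j+\phi_{j-1})-2(\phi_j*\phi_j+\phi_j*\phi_{j-1}+\phi_{j-1}*\phi_{j-1}),\\
 \Lambda_j=\eta_j*\zeta_j,\qquad
 \Theta_k=\sum_{j=0}^k\Lambda_j=3\phi_k*\phi_k-2\phi_k*\phi_k*\phi_k .
\end{gather*}
The $\Theta_k$ form an approximate identity, so $F=\sum_j\Lambda_j*F$. The series converges in $\cS'$, and boundedly a.e.\ if $F$ is bounded. The functions $\eta_j,\zeta_j,\Lambda_j$ are supported in $\{y_n\ge r_j,\ |y|\le18r_j\}$.

A pair $(\psi,r)\in\cS\times(0,1]$ is \emph{admissible} if $r=1$ or if the moments of $\psi$ of orders $0,\dots,N$ vanish. Each of $\eta_j,\zeta_j,\Lambda_j$ has the form $\psi^{r_j}$ with $(\psi,r_j)$ admissible. Constants are always uniform for $\psi$ in bounded subsets of $\cS$.

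A function $W:\R^n\times(0,1]\to(0,\infty)$ is \emph{$\gamma$-tempered} if
\[
 W(y,r')\lesssim W(x,r)\,(1+|x-y|/r)^\gamma\max\{r/r',r'/r\}^K .
\]
We set $\|F\|_W=\sup_{j,x}|\eta_j*F(x)|/W(x,r_j)$.

\begin{lemma}\label{lem:mult}
Let $a\in S_L(w)$, let $W$ be $\gamma$-tempered with $\gamma<L$, and let $(\psi,r)$ be admissible. Then $\|a(\cdot/r)\widehat\psi\|_L\lesssim w(r)$, and for bounded $F$,
\[
 |\psi^r*a(D)F(x)|\lesssim w(r)W(x,r)\|F\|_W .
\]
In particular $\|a(D)F\|_{wW}\lesssim\|F\|_W$.
\end{lemma}

\begin{proof}
We may assume that $r=r_j$. The moment condition and the decay of $\widehat\psi$ give $\|\widetilde\chi_i\widehat\psi(r_j\cdot)\|_{L,i}\lesssim2^{-N|i-j|}$. Writing $a=\sum_i\chi_ia$ and using \eqref{eq:alg} proves the first claim. In the same way,
\[
 \|a\,\widehat\psi(r_j\cdot)\,\widehat\zeta_k\|_{L,j}\lesssim\sum_iw(r_i)2^{(L-N)|i-j|-N|i-k|}\lesssim w(r_j)2^{-N|j-k|/2}.
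\]
Now write $\psi^r*a(D)F=\sum_k(a(D)\psi^r*\zeta_k)*(\eta_k*F)$. Since $\gamma<L$, the factor $(1+|y|/r)^\gamma$ is integrable against these kernels, and the sum over $k$ converges.
\end{proof}

For $a=1$ the proof applies to tempered distributions. It shows that rotating or reflecting $\phi$ gives an equivalent norm. The same computation shows that $\|F\|_w\asymp\|F\|_{C^w}$ for a weight $w=w(r)$. We shall also use the following fact:
\begin{equation}\label{eq:local}
 \text{if }F=0\text{ in }B_d(x_0),\text{ then }\eta_j*F(x)=0\text{ unless }|x-x_0|+r_j\ge d/18 .
\end{equation}

\section{The boundary factor and its operator image}\label{sec:factor}

\subsection{Truncation and factorization}

For $J\ge1$, let
\[
 p_J=\chi_{\le J}\,p+(1-\chi_{\le J})\,m(r_J),\qquad m_J(r)=m(\max\{r,r_J\}).
\]
These satisfy (H1) and (H2) uniformly in $J$. The objects associated with $p_J$ carry an index $J$.

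\begin{lemma}\label{lem:v}
For $0<r,R\le1$ we have $v_\nu(r)\asymp m(r)^{-1/2}e^{b_\nu(r)}$, where
\[
 b_\nu(1)=0,\qquad b_{-\nu}=-b_\nu,\qquad |b_\nu(r)-b_\nu(R)|\le\tfrac\vartheta2|\ln(R/r)|+C .
\]
In particular $\mu\lesssim\omega\sqrt m$. The same holds for $p_J$, uniformly in $J$. Moreover, $|\log\kappa_{J,\nu}(\lambda)-\log\kappa_\nu(\lambda)|\lesssim\lambda r_J$ for $\lambda\ge1$.
\end{lemma}

\begin{proof}
With $\lambda=1/r$, the real part of the exponent in \eqref{eq:kappa} is
\[
 \frac1{2\pi}\int_\R\frac{\lambda\ln|p(\tau\nu)|}{\lambda^2+\tau^2}\,d\tau
 -\frac1{2\pi}\int_0^\infty\Big(\frac\tau{\lambda^2+\tau^2}-\frac\tau{1+\tau^2}\Big)\big(\arg p(\tau\nu)-\arg p(-\tau\nu)\big)\,d\tau .
\]
The first term is $\frac12\ln m(r)+O(1)$, because $m$ is a weight. Call the second term $-b_\nu(r)$. Its bound follows from (H3) and from
\[
 \int_0^\infty\Big(\frac\tau{\lambda^2+\tau^2}-\frac\tau{\lambda'^2+\tau^2}\Big)d\tau=\ln(\lambda'/\lambda).
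\]
For $p$ and $p_J$, the inequality in (H3) can fail only on a fixed interval and on $[2^J,2^{J+1}]$, and these contribute $O(1)$. Finally, $\log p_J-\log p$ vanishes for $|\tau|\le2^J$ and is $O(1+\ln(r_J|\tau|))$ beyond, while the kernel in \eqref{eq:kappa} is $O(\lambda/\tau^2)$.
\end{proof}

In the rest of this section, $p,m$ stand for $p_J,m_J$, and all constants are independent of $J$. We fix $z\in\partial\Omega$, choose coordinates with $z=0$ and $\nu(z)=e_n$, and omit the index $\nu$.

\begin{proposition}\label{prop:factor}
There is a factorization $p=p_+p_-$ with the following properties.
\begin{enumerate}
\item[(a)] The functions $p_+^{\pm1}$ are Fourier transforms of finite measures on $\{y_n\ge0\}$, and $p_-^{\pm1}$ of finite measures on $\{y_n\le0\}$. Moreover $p_+(\tau e_n)=\kappa(i\tau)$.
\item[(b)] We have $p_+^{\pm1}\in S_{\sigma_*}(v^{\mp1})$ and $p_-^{\pm1}\in S_{\sigma_*}((mv)^{\pm1})$.
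\item[(c)] We have $V_z=p_+(D)^{-1}\one_{\{x_n>0\}}$, $\|V_z\|_v\lesssim1$, and $p(D)V_z=p_-(0)$ in $\{x_n>0\}$. The function $V$ is Lipschitz on $(0,\infty)$, with a constant depending on $J$, and $V(0+)=1/\kappa(\infty)$.
\item[(d)] There is $\psi_*\in\cS$, independent of $J$, with $\supp\widehat\psi_*\subset B_{1/2}(e_n)$ and $|\psi_*^r*V_z(0)|\asymp v(r)$ for $0<r\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step1{Construction}
Put $\ell_j=\log m(r_j)$ and define $q_j$ by
\[
 \widehat q_j=\chi_j(\log p-\ell_j)+(\ell_j-\ell_{j+1})\chi_{\le j}.
\]
Only finitely many $q_j$ are nonzero, and $q=\sum_jq_j$ satisfies $\widehat q=\log p-\ell_J$. By Lemma~\ref{lem:log}, and since $\widehat q_j$ is supported in $B_{2^{j+1}}$,
\begin{equation}\label{eq:qj}
 \int_{|y|\ge Tr_j}(|q_j|+r_j|\nabla q_j|)\,dy\lesssim(1+T)^{-\sigma}.
\end{equation}
Plancherel's theorem in \eqref{eq:kappa} gives $\kappa(\lambda)=\kappa(\infty)\exp\int_{y_n>0}e^{-\lambda y_n}q(y)\,dy$. Set
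\[
 p_+(\xi)=\kappa(\infty)\exp\int_{y_n>0}e^{-iy\cdot\xi}q(y)\,dy,\qquad p_-=p/p_+ .
\]
Expanding the exponentials proves (a).

\step2{Dyadic estimates}
Let $k\ge0$ and $2^{k-1}\le\lambda\le2^{k+1}$. We claim that
\begin{equation}\label{eq:logplus}
 \|\widetilde\chi_k(\log p_+-\log\kappa(\lambda))\|_{\sigma_*,k}\lesssim1 .
\end{equation}
The difference of logarithms equals $\sum_j\int_{y_n>0}(e^{-iy\cdot\xi}-e^{-\lambda y_n})q_j(y)\,dy$. Rescale so that $r_k=1$, and let $\varpi\in\cS$ be the kernel of $\widetilde\chi_k$.

For $j\ge k-1$, put $t=2^{k-j}$ and subtract $1$ from both exponentials. By \eqref{eq:holder}, the term with $e^{-\lambda y_n}-1$ is a constant of size $O(t^{\sigma_*})$. The other term, multiplied by $\widetilde\chi_k$, has the kernel $\int_{y_n>0}(\varpi(\cdot-y)-\varpi)q_j(y)\,dy$. Its mass is $O(t^{\sigma_*})$. Splitting at $|y|=T/2$ shows that its mass outside $B_T$, $T\ge2$, is $O(t^{\sigma_*}T^{-1}+(t/T)^\sigma)$. These bounds are summable in $j$.

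For $j\le k-2$, put $t=2^{j-k}$. The term with $e^{-\lambda y_n}$ is a constant bounded by $\lambda^{-1}\|\partial_nq_j\|_{L^1}\lesssim t$. In this case $\widetilde\chi_k$ vanishes near the origin, so $\varpi$ is the divergence of a Schwartz field. It therefore suffices to estimate the measures $\nabla(q_j\one_{\{y_n>0\}})$. Since $|q_j(y',0)|\le\int|\partial_nq_j|\,dy_n$, \eqref{eq:qj} bounds their mass outside $B_T$ by $Ct(1+tT)^{-\sigma}$. The sum over dyadic $t\le1$ is $O((1+T)^{-\sigma_*})$. This proves \eqref{eq:logplus}.

Exponentiating gives (b) for $p_+^{\pm1}$. The bounds for $p_-^{\pm1}$ then follow from (H1) and Lemma~\ref{lem:log}.

\step3{The profile}
The formula for $V_z$ follows by taking Laplace transforms. Lemma~\ref{lem:mult} gives $\|V_z\|_v\lesssim1$, and $p(D)V_z=p_-(D)\one_{\{x_n>0\}}$ equals $p_-(0)$ for $x_n>0$. The marginal of $q$ on the $y_n$-axis is integrable and bounded. Hence $V'$ is a point mass $1/\kappa(\infty)$ at zero plus a bounded function. This proves (c).

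If $\widehat\psi$ vanishes near the origin, then
\begin{equation}\label{eq:testV}
 \psi^r*V_z(x)=\frac1{2\pi}\int_\R\frac{\widehat\psi(r\tau\nu)\,e^{i\tau(x-z)\cdot\nu}}{i\tau\,\kappa_\nu(i\tau)}\,d\tau .
\end{equation}
By \eqref{eq:logplus}, $|\kappa(i/r)|\asymp1/v(r)$, and $|\kappa(i/r)/\kappa(i\tau)-1|\le1/2$ if $|r\tau-1|$ is small enough. Taking $\widehat\psi_*\ge0$ supported close to $e_n$, with $\widehat\psi_*(e_n)=1$, proves (d).
\end{proof}

By (c), the $V_{J,\nu}$ are bounded in $\cS'$. Their Laplace transforms converge by Lemma~\ref{lem:v}. Hence $V_\nu$ exists for the original symbol, and $V_{J,\nu}\to V_\nu$ in $\cS'$.

\subsection{The curved profile}

There is $R_0>0$, independent of $z$, such that $\Omega$ agrees in $B_{R_0}$ with $\Omega'=\{x_n>h(x')\}$, where
\[
 h(0)=0,\qquad |\nabla h(x')|\le\min\{C|x'|^\alpha,1/2\}\quad\text{on }\R^{n-1}.
\]
If $n=1$, the variable $x'$ is absent. Put $\rho=\rho(x,r)=\min\{1,|x|+r\}$.

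\begin{lemma}\label{lem:curved}
There are bounded functions $\Psi,Z$ such that $\Psi=0$ outside $\Omega'$, $p(D)\Psi=Z$ in $\Omega'$, and $\|\Psi\|_v+\|Z\|_{mv\rho^\beta}\lesssim1$. For admissible $(\psi,r)$,
\begin{align}
 |\psi^r*\Psi(x)-\psi^r*V_z(x-h(x')e_n)|&\lesssim v(r)\rho^\beta,\label{eq:curved1}\\
 |\psi^r*(\Psi-V_z)(x)|&\lesssim v(r)\min\{1,(|x'|+r)^{1+\alpha}/r\}.\label{eq:curved2}
\end{align}
\end{lemma}

\begin{proof}
\step1{Kernels supported in cones}
Define
\[
 A(\xi)=\sum_{j\ge0}\widehat\phi_j(\xi',0)\frac{\widehat\Lambda_j(0,\xi_n)}{p_+(0,\xi_n)},\qquad
 B(\xi)=\sum_{j\ge0}\widehat\phi_j(\xi',0)\,\widehat\Lambda_j(0,-\xi_n)\,p_-(0,\xi_n).
\]
On the axis $\xi'=0$ we have $A=1/p_+$ and $B=p_-$, so $E=pA-B$ vanishes there. Put
\[
 \Psi=A(D)\one_{\Omega'},\qquad Z=E(D)\one_{\Omega'}+p_-(0).
\]
Then $p(D)\Psi=Z-B(D)\one_{\R^n\setminus\Omega'}$.

The $j$th kernel in $A$ is supported in $\{|y'|\le r_j\le y_n\}$ and has integral zero for $j\ge1$. Let $t=x_n-h(x')$. The $j$th term of $\Psi(x)$ vanishes if $t\le r_j/2$. Otherwise, for $j\ge1$, it is $O(v(r_j)(1+t/r_j)^{-\sigma_*})$ by Lemma~\ref{lem:mult}. Since $v$ is bounded for each $J$, the function $\Psi$ is bounded, and it vanishes outside $\Omega'$. In the same way, $B(D)\one_{\R^n\setminus\Omega'}$ is bounded and vanishes in $\Omega'$.

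\step2{Tangential tails}
Define $\|\cdot\|_L'$ and $S_L'(w)$ by using the sets $\{|y'|\ge T\}$ in place of $\{|y|\ge T\}$. Then \eqref{eq:alg} and the first claim of Lemma~\ref{lem:mult} remain valid. Factor the $j$th term of $\chi_iA$ as
\[
 \big[\chi_i(\xi)\,\widehat\phi_j(\xi',0)\,\widehat\eta_j(0,\xi_n)\big]\cdot\big[(\widehat\zeta_j/p_+)(0,\xi_n)\big].
\]
The first factor is $O(2^{-N|i-j|})$ in the norm $\|\cdot\|_{\sigma+2,i}$. The second is the Fourier transform of a measure on the $y_n$-axis of mass $O(v(r_j))$. Hence $A\in S'_{\sigma+2}(v)$, and in particular $\|\Psi\|_v\lesssim1$. Likewise $B\in S'_{\sigma+2}(mv)$, and so $E\in S'_\sigma(mv)$.

\step3{Comparison of epigraphs}
Let $a\in S_L'(w)$ and $k=a(D)\psi^r$. The function $|k|+r|\partial_nk|$ has mass $O(w(r)(1+T)^{-L})$ on $\{|y'|\ge Tr\}$. For two functions $h_1,h_2$, integration in $y_n$ gives
\[
 \big|k*(\one_{\{x_n>h_1\}}-\one_{\{x_n>h_2\}})(x)\big|
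 \le\int(|k|+r|\partial_nk|)(y)\min\Big\{1,\frac{|h_1-h_2|(x'-y')}r\Big\}dy .
\]
Take $h_1=h$ and let $h_2$ be the constant $h(x')$. For $|y'|=Tr$, the minimum is at most a constant times $\min\{1,T\rho^\alpha\}+\min\{1,T^{1+\alpha}r^\alpha\}$. With $L=\sigma\notin\{1,1+\alpha\}$, the integral is therefore
\[
 \lesssim w(r)\big(\rho^{\alpha\sigma_*}+r^\beta\big)\lesssim w(r)\rho^\beta .
\]
The operator $E(D)$ annihilates functions of $x_n$, and $A(D)\one_{\{x_n>0\}}=V_z$. The choices $a=E$ and $a=A$ thus give the bound for $Z$ and \eqref{eq:curved1}. For \eqref{eq:curved2}, take $a=A$, $L=\sigma+2$ and $h_2=0$.
\end{proof}

\section{Boundary quotients and expansions}\label{sec:exp}

\subsection{Approximation of the solution}

After subtracting from $f$ a smooth cutoff of $K_0*u$, we may assume that $P=p(D)$. This changes $\cA$ by at most a constant factor. Put $f_J=\chi_{\le J}(D)f$.

\begin{lemma}\label{lem:approx}
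There is a unique $u_J\in L^2(\Omega)$, extended by zero, with $p_J(D)u_J=f_J$ in $\Omega$. It is $\one_\Omega$ times a smooth function. Moreover,
\[
 \|f_J\|_{C^{\mu_J}}^2+\int m_J(1/|\xi|)|\widehat u_J|^2\,d\xi\lesssim\cA^2,
\]
and $u_J\to u$ in $\cS'$.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from (H2) and the Lax--Milgram theorem. The operator $p_J(D)$ is $m(r_J)$ times the identity plus convolution with a smooth function, which gives the form of $u_J$. By Lemma~\ref{lem:v}, $\mu_J\asymp\mu$ on $[r_J/4,1]$, and this bounds $f_J$.

The functions $\eta_k*f$ are supported in a fixed ball, so $\|\eta_k*f\|_{L^2}\lesssim\cA\mu(r_k)$. The series in the proof of Lemma~\ref{lem:mult} then gives $\|\chi_j(D)f\|_{L^2}\lesssim\cA\mu(r_j)$. Since $\sum_j\mu(r_j)^2/m(r_j)\lesssim\sum_j\omega(r_j)^2<\infty$, testing the equation with $\overline{u_J}$ gives the energy bound.

Every limit point of $(u_J)$ belongs to $H_0^m(\Omega)$ and solves \eqref{eq:D}. By a partition of unity, inward translation and mollification, $C_c^\infty(\Omega)$ is dense in $H_0^m(\Omega)$. Hence (H2) shows that the solution is unique.
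\end{proof}

Until we pass to the limit, $p,m,u,f$ denote the truncated objects. We keep the coordinates and notation of Section~\ref{sec:factor}.

\subsection{Cutting along the boundary}

Fix $\theta$ with $\vartheta<\theta<\sigma_*-a_+$, and put
\[
 \gamma=\frac{\theta-\vartheta}2,\qquad w_0(r)=\frac{r^{\vartheta/2-\theta}}{\sqrt{m(r)}},\qquad W_1(x,r)=\omega(\rho)\Big(\frac\rho r\Big)^\theta .
\]
The weight $W_1$ is $(\theta+a_+)$-tempered, and $\theta+a_+<\sigma_*$.

Let $G$ be either $\Omega^c$ or $\Omega$. If $G=\Omega^c$, put $F_j=\Lambda_j*F$. If $G=\Omega$, define $F_j$ with the reflection of $\Lambda_j$ in $y_n$. Write
\[
 |F|_j(x)=|F_j(x)|+r_j|\nabla F_j(x)|,\qquad
 [F]_{G,W}=\sup\Big\{\frac{|F|_j(x)}{W(x,r_j)}:\ j\ge0,\ \dist(x,G)\le\frac{r_j}2\Big\}.
\]
By Lemma~\ref{lem:mult}, $[F]_{G,W}\lesssim\|F\|_W$. We prove the next two lemmas for $G=\Omega^c$; the other case is symmetric.

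\begin{lemma}\label{lem:small}
Let $a\in S_{\sigma_*}(w)$ be the Fourier transform of a finite measure on $\{y_n\ge0\}$ if $G=\Omega^c$, or on $\{y_n\le0\}$ if $G=\Omega$. Let $W$ be $\gamma'$-tempered with $\gamma'<\sigma_*$. For every $\varepsilon>0$ there is $R_1>0$ with the following property. If $F$ is bounded and vanishes in $G\cap B_{R_0}$, then
\[
 |a(D)F|_j(x)\le\varepsilon\,w(r_j)W(x,r_j)\|F\|_W
\]
whenever $\dist(x,G)\le r_j/2$ and $|x|+r_j\le R_1$.
\end{lemma}

\begin{proof}
We must estimate $\int k(y)\,\eta_j*F(x-y)\,dy$, where $k$ is $a(D)\zeta_j$ or $r_ja(D)\nabla\zeta_j$. This kernel is supported in $\{y_n\ge0\}$. Fix $T\ge1$. If $|y|\le Tr_j$ and $y_n\ge0$, then $\eta_j*F(x-y)$ involves only points that lie at least $r_j/2$ below a point of $G$, and within distance $(T+19)r_j$ of it. When $R_1$ is small in terms of $T$, the slope of $h$ is so small that these points belong to $G\cap B_{R_0}$. So this region contributes nothing. By the tail bound in Lemma~\ref{lem:mult}, the region $|y|>Tr_j$ contributes at most $CT^{\gamma'-\sigma_*}w(r_j)W(x,r_j)\|F\|_W$. Choose $T$ large.
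\end{proof}

\begin{lemma}\label{lem:cut}
Let $W=W_1$, or let $W$ be a tempered weight satisfying
\begin{equation}\label{eq:typeI}
 (r/r')^\gamma\lesssim W(x,r')/W(x,r)\lesssim(r/r')^\theta\qquad\text{for }r'\le r .
\end{equation}
For every bounded $F$ with $\|F\|_W<\infty$ there is a constant $b$, equal to zero under \eqref{eq:typeI}, such that for all integers $l\ge1$,
\[
 \|\one_G(F-b)\|_W\lesssim2^l[F]_{G,W}+2^{-l(1-\theta)}\|F\|_W .
\]
\end{lemma}

\begin{proof}
Put $M=\|F\|_W$ and $M'=[F]_{G,W}$. We estimate $\eta_k*(\one_GF)(x)=\sum_j\eta_k*(\one_GF_j)(x)$. For both kinds of weight,
\[
 W(y,r_j)\lesssim2^{\theta(j-k)}W(x,r_k)\quad\text{if }j\ge k\text{ and }|y-x|\lesssim r_k .
\]
The terms with $k\le j\le k+l$ therefore contribute at most $C2^lM'W(x,r_k)$.

Let $j>k+l$. Since $\partial\Omega$ is Lipschitz, the gradient of $\one_G\,\eta_k(x-\cdot)$ is a measure of mass $O(1/r_k)$. As $\zeta_j$ has integral zero, the convolution of this function with $\zeta_j(-\,\cdot)$ has $L^1$ norm $O(2^{k-j})$. Writing $F_j=\zeta_j*(\eta_j*F)$, we bound the $j$th term by $C2^{-(j-k)(1-\theta)}MW(x,r_k)$. These bounds sum to the second term of the claim.

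It remains to bound $\sum_{j<k}F_j(y)-b$ by $CM'W(y,r_k)$ for $y\in G$. Under \eqref{eq:typeI}, with $b=0$, this is a geometric sum. If $W=W_1$, then $|F_j(0)|\le M'\omega(r_j)$, and we take $b=\sum_jF_j(0)$. The terms of $b$ with $j\ge k$ sum to $O(M'\omega(r_k))$. For $j<k$,
\[
 |F_j(y)-F_j(0)|\lesssim
 \begin{cases}M'|y|\,\omega(r_j)/r_j,& r_j\ge2|y|,\\ M'W_1(y,r_j),& r_j<2|y|.\end{cases}
\]
In the first case we used the gradient bound on the segment from $0$ to $y$, which stays within $r_j/2$ of $G$. Since $a_+<1$ and $\theta>0$, both groups of terms sum to $O(M'W_1(y,r_k))$.
\end{proof}

\subsection{Uniform boundary estimates}

Let $u(z)$ be the boundary value of $u$ from inside $\Omega$, and define
\begin{equation}\label{eq:cJ}
 c(z)=\kappa_{\nu(z)}(\infty)\,u(z).
\end{equation}

\begin{proposition}\label{prop:uniform}
Uniformly in $J$ and $z$,
\[
 \|u\|_{w_0}+|c(z)|+\|u-c(z)\Psi\|_{vW_1}\lesssim\cA .
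\]
\end{proposition}

\begin{proof}
\step1{The global estimate near the boundary}
The number $\mathcal N=\|u\|_{w_0}$ is finite, because $u$ and $m$ are bounded for each $J$. Put $W_0=w_0/v$, $U=p_+(D)u$ and $g=p_-(D)^{-1}f$. Since $\mu\lesssim mw_0$, Lemma~\ref{lem:mult} gives
\[
 \|g\|_{W_0}\lesssim\cA,\qquad \|U\|_{W_0}+\|p(D)u-f\|_{mw_0}\lesssim\mathcal N+\cA .
\]
For $0<R_2<1$, set $W(x,r)=W_0(r)(1+(|x|+r)/R_2)^\gamma$. By Lemma~\ref{lem:v}, this weight is $\gamma$-tempered and satisfies \eqref{eq:typeI}, with constants independent of $R_2$.

Given $\varepsilon>0$, apply Lemma~\ref{lem:small} to $U=p_+(D)u$ with $G=\Omega^c$, and to $U-g=p_-(D)^{-1}(p(D)u-f)$ with $G=\Omega$. This covers the region $|x|+r\le R_1$. Outside it, $W_0\le(R_2/R_1)^\gamma W$. For $R_2$ small we conclude that
\[
 [U]_{\Omega^c,W}+[U-g]_{\Omega,W}\lesssim\varepsilon(\mathcal N+\cA).
\]
Apply Lemma~\ref{lem:cut} to the three terms of \eqref{eq:key}, with $l=1$ for the first. Then
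\[
 \|u\|_{vW}\lesssim\|U\|_W\lesssim\cA+\big(2^l\varepsilon+2^{-l(1-\theta)}\big)(\mathcal N+\cA).
\]
Choose $l$ large and then $\varepsilon$ small. Since $z$ is arbitrary, we obtain
\begin{equation}\label{eq:half}
 |\eta_j*u(x)|\le(\mathcal N/2+C\cA)\,w_0(r_j)
\end{equation}
whenever $\delta(x)+r_j\le R_2$. Here we used that the norms in different frames are uniformly equivalent.

\step2{The global estimate elsewhere}
Let $\delta(x_0)\ge R_2/2$, and put $W^*(x,r)=(1+(|x-x_0|+r)/R_3)^\gamma$ with $R_3<R_2/2$. If $x_0\in\Omega$, then \eqref{eq:local} gives
\[
 \|p(D)u-f\|_{mw_0W^*}\lesssim(R_3/R_2)^\gamma(\mathcal N+\cA).
\]
Applying $p(D)^{-1}$ and taking $R_3$ small, we get \eqref{eq:half} at $x_0$ for $r_j\le R_3$. If $x_0\notin\Omega$, then $\eta_j*u(x_0)=0$ for these $j$. For $r_j>R_3$, \eqref{eq:half} follows from the energy bound in Lemma~\ref{lem:approx}. So \eqref{eq:half} holds for all $x$ and $j$, and $\mathcal N\lesssim\cA$.

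\step3{The remainder has finite norm}
Write $c=c(z)$, $w=u-c\Psi$ and $\mathcal N_1=\|w\|_{vW_1}$. In this step only, constants may depend on $J$, so that $v\asymp1$. By \eqref{eq:cJ} and Proposition~\ref{prop:factor}(c), $u(0)=cV(0+)$. Suppose that $\rho=\rho(x,r_j)$ is small. On $B_{18r_j}(x)$, the bounded function $y\mapsto u(y)-cV(y_n-h(x'))$ is $O(\rho)$, except when $y_n$ lies between $h(y')$ and $h(x')$. The exceptional set has relative measure $O(\rho^\alpha)$. With \eqref{eq:curved1}, this gives $|\eta_j*w(x)|\le C_J\rho^\beta$. Since $\rho^\beta\lesssim W_1$ and $w$ is bounded, $\mathcal N_1<\infty$.

\step4{The uniform estimate of the remainder}
Put $\cA'=\cA+|c|$ and $F=f-cZ$. Then $w=0$ in $B_{R_0}\setminus\Omega$ and $p(D)w=F$ in $B_{R_0}\cap\Omega$. We have $w_0\lesssim vr^{-\theta}$ and $W_1\lesssim r^{-\theta}$. By Step~2, Lemma~\ref{lem:curved} and \eqref{eq:omega},
\begin{equation}\label{eq:lower}
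 \|F\|_{mvW_1}+\|w\|_{vr^{-\theta}}+\|p(D)w-F\|_{mvr^{-\theta}}\lesssim\cA' .
\end{equation}
Now let $U=p_+(D)w$ and $g=p_-(D)^{-1}F$, so that $\|g\|_{W_1}\lesssim\cA'$ and $\|U\|_{W_1}\asymp\mathcal N_1$. For $|x|+r\le R_1$ we use Lemma~\ref{lem:small} as in Step~1. For $|x|+r>R_1$ we use \eqref{eq:lower} and $r^{-\theta}\le C_\varepsilon W_1$. This gives
\[
 [U]_{\Omega^c,W_1}+[U-g]_{\Omega,W_1}\le C\varepsilon\mathcal N_1+C_\varepsilon\cA' .
\]
Apply Lemma~\ref{lem:cut} to $U=\one_\Omega g+\one_{\Omega^c}U+\one_\Omega(U-g)$. There are constants $b_1,b_2$ such that, for every $\varepsilon'>0$,
\[
 \|U-b_1\one_\Omega-b_2\|_{W_1}\le\varepsilon'\mathcal N_1+C_{\varepsilon'}\cA' .
\]
Constants have finite $W_1$ norm, and so does $U$ by Step~3. On the other hand $\|\one_\Omega\|_{W_1}=\infty$. Indeed, $(\eta_j*\one_\Omega)(r_j\,\cdot)$ converges to a nonzero function, while $W_1(r_jx,r_j)\to0$. Hence $b_1=0$. The constant $b_2$ affects only the mean with $j=0$, and $|\eta_0*U|\lesssim\cA'$ by \eqref{eq:lower}. Taking $\varepsilon'$ small yields $\mathcal N_1\lesssim\cA'$.

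\step5{The coefficient}
Test $cV_z=u-w-c(\Psi-V_z)$ with $\psi_*^r$ at the origin. Proposition~\ref{prop:factor}(d) and \eqref{eq:curved2} give
\[
 |c|\lesssim\cA r^{-\theta}+\omega(r)(\cA+|c|).
\]
For a fixed small $r$ this yields $|c|\lesssim\cA$, and the proof is complete.
\end{proof}

\subsection{The boundary trace and the quotient}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steps 1--3 concern the truncated problem.

\step1{The expansion}
Put $e=u-c(z)V_z$. By Proposition~\ref{prop:uniform} and \eqref{eq:curved2}, for admissible $(\psi,r)$,
\begin{equation}\label{eq:e}
 |\psi^r*e(x)|\lesssim\cA\,v(r)\Big(W_1(x,r)+\min\{1,(|x'|+r)^{1+\alpha}/r\}\Big).
\end{equation}
At $x=0$ the right-hand side is $O(\cA v(r)\omega(r))$. For general $\psi\in\cS$, choose $\psi_1\in C_c^\infty(B_1(2e_n))$ with the same moments up to order $N$. If $r\le R_0/3$, then $\psi_1^r*e(0)=0$, and we apply \eqref{eq:e} to $\psi-\psi_1$. If $r>R_0/3$, we apply it to the pair $(\psi^r,1)$. This proves the estimate in (i).

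\step2{The trace}
Let $r=|z-z'|$ be small, $\nu=\nu(z)$ and $\nu'=\nu(z')$. Put $\ell=1$ if $p$ is even and $\ell=\ln(e/r)$ otherwise. We have $|\nu-\nu'|\lesssim r^\alpha$ and $|(z-z')\cdot\nu'|\lesssim r^{1+\alpha}$. By Lemma~\ref{lem:log} and \eqref{eq:holder}, the function $d(\tau)=\log p(\tau\nu)-\log p(\tau\nu')$ satisfies $|d|\lesssim r^{\alpha\sigma_*}\le r^\beta$.

We estimate $\log\kappa_\nu(\lambda)-\log\kappa_{\nu'}(\lambda)$ from \eqref{eq:kappa}, for $\lambda=1/r$ and for $\lambda\in i[1/(2r),3/(2r)]$. The region $|\tau|>4/r$ contributes $O(r^\beta)$. On $|\tau|\le4/r$, the term $i\tau/(1+\tau^2)$ contributes $O(r^\beta\ln(e/r))$, and nothing if $d$ is even. The remaining Cauchy integral is $O(r^\beta)$ at $\lambda=1/r$. By Plancherel's theorem it is also $O(r^\beta)$ in quadratic mean on the imaginary segment. Hence $v_{z'}(r)\asymp v_z(r)$, and \eqref{eq:testV} together with Proposition~\ref{prop:factor}(b) gives
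\[
 |\psi_*^r*(V_z-V_{z'})(z)|\lesssim v_z(r)\,r^\beta\ell .
\]
Step~1, applied at $z$ and at $z'$, gives
\[
 |c(z)\,\psi_*^r*V_z(z)-c(z')\,\psi_*^r*V_{z'}(z)|\lesssim\cA\,v_z(r)\omega(r).
\]
By Proposition~\ref{prop:factor}(d), these two bounds prove (ii).

\step3{Global regularity}
Let $\vartheta=0$, let $x_0\in\R^n$, and take for $z$ a nearest boundary point. By Proposition~\ref{prop:uniform} and Lemma~\ref{lem:mult},
\[
 \|u\|_{v(\rho/r)^\theta}+\|p(D)u-f\|_{mv(\rho/r)^\theta}\lesssim\cA .
\]
One of these two functions vanishes in $B_{\delta(x_0)}(x_0)$. For that function, \eqref{eq:local} allows us to replace $\rho/r$ by $1+|x-x_0|/r$. In the second case we then apply $p(D)^{-1}$. In both cases $|\eta_j*u(x_0)|\lesssim\cA v(r_j)$, which is (iii).

\step4{Passage to the limit}
The traces $c_J$ are bounded and equicontinuous, so a subsequence converges uniformly to a function $c$. Moreover $u_J\to u$ and $V_{J,z}\to V_z$ in $\cS'$, and $v_{J,z}\to v_z$ pointwise. Hence (i)--(iii), \eqref{eq:e}, Proposition~\ref{prop:factor}(d), and the bounds for $\|u\|_{w_0}$ and $\|V_z\|_v$ hold for the original problem. By (d), the estimate in (i) determines $c$. In particular, the whole sequence $c_J$ converges uniformly.

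\step5{The pointwise expansion}
Under the hypothesis of (iv), we may choose $\theta<s-\vartheta/2$. Then $u\in C^{w_0}$ and $V_z\in C^v$ are continuous, and $v(r)\lesssim(r/R)^{s-\vartheta/2}v(R)$ for $r\le R\le1$. In our coordinates $x=\delta e_n$, where $\delta=\delta(x)$. Choose $k$ with $r_k\le\delta<2r_k$, and write
\begin{equation}\label{eq:sum}
 e=\Theta_k*e+\sum_{j>k}\Lambda_j*e .
\end{equation}
At $x$, the first term is $O(\cA v(\delta)\omega(\delta))$ by (i). By \eqref{eq:e} with $x'=0$, the $j$th term is $O(\cA v(r_j)\omega(\delta)(\delta/r_j)^\theta)$. Summing proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
We may take $\sigma$ as large as we wish. The bounds for local means in Steps 1 and 2 are derived for $p_J$ and then pass to the limit.

\step1{The factor}
Fix $L$ large, with $L<\sigma$, and let $0<t<1$. The function $p(D)V_z-p_-(0)$ is bounded in $C^{mv}$ and vanishes in $B_t(te_n)$. By \eqref{eq:local}, it has bounded norm for the weight $mv\,((|x-te_n|+r)/t)^L$. Applying $p(D)^{-1}$, we get for $j\ge1$
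\[
 |\Lambda_j*V_z(te_n)|+r_j|\nabla\Lambda_j*V_z(te_n)|\lesssim v(r_j)(r_j/t)^L .
\]
These means vanish if $r_j>t$. Summing in $j$ gives $V\in C^1(0,1)$ and $|V(t)|+t|V'(t)|\lesssim v(t)$.

By dominated convergence in \eqref{eq:kappa}, $\kappa(\lambda/r)/\sqrt{p(1/r)}\to\lambda^s$ as $r\downarrow0$. The family $V(r\,\cdot)/v(r)$ is bounded in $\cS'$, by $\|V_z\|_v\lesssim1$ and the subtraction of moments used after \eqref{eq:e}. Comparing Laplace transforms, we find
\begin{equation}\label{eq:rv}
 \sqrt{p(1/r)}\;V(rt)\longrightarrow t_+^s/\Gamma(1+s)\quad\text{in }\cS' .
\end{equation}
The $C^1$ bound makes the convergence locally uniform on $(0,\infty)$. This proves the asymptotic formula, and $V\asymp v$ near zero.

\step2{The remainder in a Whitney ball}
Let $x\in\Omega$ with $\delta=\delta(x)$ small, and let $z$ be a nearest boundary point. By \eqref{eq:e} and \eqref{eq:omega}, $\|e\|_{v\omega(\rho/r)^2}\lesssim\cA$, where $\omega=\omega(r)$. The function $p(D)e-f+c(z)p_-(0)$ vanishes in $B_\delta(x)$. Arguing as in Step~3 of the previous proof, with any center in $B_{\delta/2}(x)$, we obtain
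\[
 |\Lambda_j*e|+r_j|\nabla\Lambda_j*e|\lesssim\cA\,v(r_j)\omega(r_j)\quad\text{in }B_{\delta/2}(x).
\]
Since $m$ is nonincreasing, $v(r_j)\lesssim v(\delta)$ for $r_j\le\delta$. We sum in \eqref{eq:sum}, using Theorem~\ref{thm:main}(i) for $\Theta_k*e$ and its gradient. For $y\in B_{\delta/2}(x)$ this gives
\begin{equation}\label{eq:whitney}
 |e(y)|\lesssim\cA\,v(\delta)\omega(\delta),\qquad |e(y)-e(x)|\lesssim\cA\,v(\delta)\omega(|x-y|).
\end{equation}

\step3{The quotient}
The first bound in \eqref{eq:whitney} gives $|q(x)-c(z)|\lesssim\cA\omega(\delta)$. Together with Theorem~\ref{thm:main}(ii), this proves the claim when $|x-y|\ge\delta/2$. For $|x-y|<\delta/2$, put $t(y)=(y-z)\cdot\nu(z)$. Then $t(x)=\delta(x)$, and $|\nabla\delta-\nu(z)|\lesssim\delta^\alpha$ a.e.\ in the ball. Thus $|\delta(y)-t(y)|\lesssim\delta^\alpha|x-y|$. Now
\[
 q(y)=\frac{e(y)}{V(\delta(y))}+c(z)\frac{V(t(y))}{V(\delta(y))}.
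\]
By \eqref{eq:whitney} and Step~1,
\[
 |q(y)-q(x)|\lesssim\cA\Big(\omega(|x-y|)+(\omega(\delta)+\delta^\alpha)\frac{|x-y|}\delta\Big)\lesssim\cA\,\omega(|x-y|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ibp}]
For a smooth kernel $k$, with $\check k=k(-\,\cdot)$, we have
\begin{equation}\label{eq:anti}
 \langle u,\nabla(\check k*w)\rangle+\langle w,\nabla(k*u)\rangle=0 .
\end{equation}
So we may assume that $P=p(D)$. The operator $p_J(D)$ is $m(r_J)$ plus convolution with a smooth kernel. By \eqref{eq:anti} and the divergence theorem,
\[
 \langle u_J,\nabla g_J\rangle+\langle w_J,\nabla f_J\rangle
 =m(r_J)\int_\Omega\nabla(u_Jw_J)\,dx=-\int_{\partial\Omega}m(r_J)\,u_Jw_J\,\nu\,dS .
\]
The function \eqref{eq:kappa} for the symbol $p_J(-\xi)$ is $\kappa_{J,-\nu}$, and $\kappa_{J,\nu}(\infty)\kappa_{J,-\nu}(\infty)=m(r_J)$. By \eqref{eq:cJ}, $m(r_J)u_Jw_J$ is the product of the two traces. The traces converge uniformly, and the identity follows as $J\to\infty$.

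For the last claim, take $f=1$ and $g=x_1$ near $\overline\Omega$. Both problems are solvable by (H2). Then $-\int_{\partial\Omega}c_uc_w\nu_1\,dS=\langle u,1\rangle$, and $\re\langle u,1\rangle=\re\langle Pu,\overline u\rangle>0$.
\end{proof}

\section{A counterexample and sharpness}\label{sec:sharp}

We use the Hopf lemma of \cite[Theorem~1.2]{GR}. It concerns a symmetric L\'evy operator $L$ with symbol comparable to $|\xi|^{2s}$ and a bounded $C^{1,\alpha}$ domain $\Omega$. If $u\ge0$ is a nonzero bounded weak solution of $Lu=F$ in $\Omega$, vanishing outside $\Omega$, with $0\le F\in L^\infty$, then $u\ge C^{-1}\delta^s$ in $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\step1{The operator and the domain}
Let $d_1=1/4$, $d_{k+1}=d_k^{3/(1-s)}$ and $t_k=d_k^{1+\alpha}$. Define
\[
 L=(-\Delta)^s+\sum_{k\ge1}L_k,\qquad
 L_kF(x)=d_k^{-2s}\big(2F(x)-F(x+d_ke_1)-F(x-d_ke_1)\big).
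\]
Since $(d_k)$ is lacunary, the symbol of $L$ is comparable to $|\xi|^{2s}$. The symbol $p$ of $1+L$ satisfies (H1)--(H3) with $m=r^{-2s}$, $\sigma\le2s$ and $\vartheta=0$.

Choose $b\in C_c^\infty(\{|x'|<1/2\})$ with $b=1$ for $|x'|\le1/4$, and put
\[
 h(x')=\sum_{k\ge1}t_k\big(b(x'/d_k-e_1)+b(x'/d_k+e_1)\big).
\]
Then $h\in C^{1,\alpha}$. Let $\Omega$ be a bounded $C^{1,\alpha}$ domain that agrees with $\{x_n>h(x')\}$ near the origin. The normal is $e_n$ at $0$ and, for large $k$, at the boundary points $z_k^\pm=\pm d_ke_1+t_ke_n$.

By the maximum principle, $0\le u\le1$, so $Lu=1-u\ge0$ in $\Omega$. The Hopf lemma and Theorem~\ref{thm:main}(iv) give $c(0)\ne0$. By part (iii), $e=u-c(0)V_0$ belongs to $C^s(\R^n)$.

\step2{The displaced profile}
Since $p(\tau e_n)=1+|\tau|^{2s}$, the proof of \eqref{eq:rv} applies to $V_{e_n}$. We use Theorem~\ref{thm:main}(i) at $z_k^\pm$, together with the continuity of $c$, and obtain
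\begin{equation}\label{eq:shift}
 t_k^{-s}\,e(\pm d_ke_1+t_ky)\longrightarrow H(y):=\frac{c(0)}{\Gamma(1+s)}\big((y_n-1)_+^s-(y_n)_+^s\big)\quad\text{in }\cS' .
\end{equation}

Suppose that the assertion is false. Then $t_k^{-s-\beta}e(t_k\,\cdot)\to0$ in $\cS'$. By the Banach--Steinhaus theorem, the convergence persists on smooth test functions whose derivatives decay at a sufficiently high fixed polynomial rate. The function $H$ is not a polynomial on $\{y_n>1\}$. We can therefore choose $\psi\in C_c^\infty(\{y_n>1\})$ with $\langle H,\psi\rangle\ne0$, with integral zero, and with so many vanishing moments that $(-\Delta)^s\psi$ has this decay. Writing $t=t_k$, we get
\begin{equation}\label{eq:frac}
 \langle(1+(-\Delta)^s)e,\psi^t\rangle=o(t^{\beta-s}).
\end{equation}

\step3{The contradiction}
The distribution $PV_0$ is constant in $\{x_n>0\}$. This follows from Proposition~\ref{prop:factor}(c) by dominated convergence in the series of Lemma~\ref{lem:mult}. For large $k$, the support of $\psi^t$ lies in $\Omega\cap\{x_n>0\}$, and so $\langle Pe,\psi^t\rangle=0$.

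Note that $d_k^{-2s}t^s=t^{\beta-s}$. Since $e\in C^s$ and $\psi$ has integral zero,
\begin{gather*}
 \sum_{j<k}|\langle L_je,\psi^t\rangle|\lesssim d_{k-1}^{-2s}\,t^s=o(t^{\beta-s}),\\
 \sum_{j>k}|\langle e,L_j\psi^t\rangle|\lesssim d_{k+1}^{2-2s}\,t^{s-2}=d_k^6\,t^{s-2}=o(t^{\beta-s}).
\end{gather*}
By \eqref{eq:shift} and $\langle e,\psi^t\rangle=o(t^s)$, the remaining term is
\[
 \langle L_ke,\psi^t\rangle=-2t^{\beta-s}\big(\langle H,\psi\rangle+o(1)\big).
\]
Together with \eqref{eq:frac}, this contradicts $\langle Pe,\psi^t\rangle=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} H.~Abels and G.~Grubb, \emph{Fractional-order operators on nonsmooth domains}, J. Lond. Math. Soc. 107 (2023).

\bibitem{BGR} K.~Bogdan, T.~Grzywny and M.~Ryznar, \emph{Barriers, exit time and survival probability for unimodal L\'evy processes}, Probab. Theory Related Fields 162 (2015).

\bibitem{Br} L.~H. Brandenburg, \emph{On identifying the maximal ideals in Banach algebras}, J. Math. Anal. Appl. 50 (1975).

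\bibitem{CCH} H.~Chen, R.~Chen and D.~Hauer, \emph{Sharp boundary regularity for the fractional-logarithmic Laplacian}, arXiv:2611.40850.

\bibitem{DRSV} S.~Dipierro, X.~Ros-Oton, J.~Serra and E.~Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, Adv. Math. 401 (2022).

\bibitem{Eskin} G.~I. Eskin, \emph{Boundary Value Problems for Elliptic Pseudodifferential Equations}, Amer. Math. Soc., 1981.

\bibitem{Grubb} G.~Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015).

\bibitem{GR} F.~Grube and X.~Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem{HLS} V.~Hern\'andez-Santamar\'ia, L.~F. L\'opez R\'ios and A.~Salda\~na, \emph{Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems involving the logarithmic Laplacian}, arXiv:2401.18033.

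\bibitem{Ja} S.~Jaffard, \emph{Pointwise smoothness, two-microlocalization and wavelet coefficients}, Publ. Mat. 35 (1991).

\bibitem{KKLL} M.~Kim, P.~Kim, J.~Lee and K.-A. Lee, \emph{Boundary regularity for nonlocal operators with kernels of variable orders}, J. Funct. Anal. 277 (2019).

\bibitem{Krein} M.~G. Krein, \emph{Integral equations on a half-line with kernel depending upon the difference of the arguments}, Uspekhi Mat. Nauk 13 (1958).

\bibitem{RS14} X.~Ros-Oton and J.~Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

\bibitem{RS16} X.~Ros-Oton and J.~Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016).

\bibitem{RS17} X.~Ros-Oton and J.~Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. 196 (2017).

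\bibitem{RW} X.~Ros-Oton and M.~Weidner, \emph{Optimal regularity for nonlocal elliptic equations and free boundary problems}, arXiv:2403.07793.

\bibitem{Ry} V.~S. Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. 60 (1999).

\bibitem{Log} \emph{Fine boundary regularity and Pohozaev identity for the logarithmic Laplacian}, arXiv:2612.12497.

\bibitem{Poh} \emph{Pohozaev identities for the fractional-logarithmic Laplacian}, arXiv:2612.28029.

\end{thebibliography}

\end{document}
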